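\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{mathpazo}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Simplicity and non-isomorphism of Wa\.zewski dendrite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Duchesne and Monod showed that the homeomorphism groups of the generalised Wa\.zewski dendrites $D_S$ are simple and pairwise non-isomorphic. We give a short elementary proof, in which the set $S$ is read off from the doubly transitive actions of the group on countable sets. The same argument shows that these groups are uniformly simple and that their isometric actions have bounded orbits.
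\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\renewcommand{\thesubsection}{{\thesection.\Alph{subsection}}}

\section{Introduction}
A \emph{dendrite} is a compact metrisable space which is connected, locally connected and contains no circle. It is \emph{dendro-minimal} if its homeomorphism group leaves no proper sub-dendrite invariant. Duchesne and Monod proved that there are $2^{\aleph_0}$ dendro-minimal dendrites whose homeomorphism groups are simple and pairwise non-isomorphic~\cite[Theorem~1.1]{DM}. The purpose of this note is to give a short proof of their theorem, for the whole family of dendrites that they considered.

The \emph{order} of a point of a dendrite is the number of components of its complement. A point is an \emph{end}, a \emph{regular point} or a \emph{branch point} when its order is $1$, $2$ or larger, respectively. Let $S$ be one of the $2^{\aleph_0}$ non-empty subsets of $\{3,4,\ldots,\infty\}$. We say that a dendrite with more than one point has \emph{type $S$} if all its branch points have their order in $S$, and if every arc contains points of each order $n\in S$. Up to homeomorphism there is exactly one such space, the \emph{generalised Wa\.zewski dendrite} $D_S$; see~\cite[\S6]{CD}.

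\begin{thm}[Duchesne--Monod]\label{thm:i:main}
Each $D_S$ is dendro-minimal and each group $\Homeo(D_S)$ is simple. If $S\neq S'$, then $\Homeo(D_S)$ and $\Homeo(D_{S'})$ are not isomorphic as abstract groups.
\end{thm}

In~\cite{DM}, simplicity comes from a study of general dendro-minimal actions, which builds on~\cite{DM18}. Non-isomorphism comes from a fixed point theorem for wreath products. That route passes through the automatic continuity theorem of Kechris--Rosendal, a completion theory for semi-linear orders, and results of Droste--Holland--Macpherson on normal subgroups of their automorphism groups. It is also shown in~\cite{DM} that one can appeal instead to Rubin's reconstruction theorem~\cite{Rubin}, one version of which now has a streamlined proof~\cite{BEM}. Simplicity has since been extended to kaleidoscopic groups, see~\cite{DMW,DT}.

\medskip
We use none of these results. Apart from textbook topology, our only input is the classical uniqueness theorem for $D_S$, stated as Theorem~\ref{thm:CD} below.

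A regular point cuts $D_S$ into two \emph{halves}, and the proof rests on two facts about them. First, the pointwise stabilisers of any two disjoint halves generate the group. Second, a subgroup which is normal and non-trivial, or of countable index, contains the pointwise stabiliser of some half. For a normal subgroup, simplicity follows at once. For a proper subgroup of countable index, the halves so obtained must meet pairwise, so they have a common point. This leads to the following statement, where $\Br_n(D_S)$ is the set of points of order~$n$.

\begin{thm}\label{thm:i:2t}
Up to isomorphism, the doubly transitive actions of $\Homeo(D_S)$ on countably infinite sets are exactly its actions on the sets $\Br_n(D_S)$ with $n\in S$.
\end{thm}

The number $n$ is visible in the block structure of a point stabiliser, and hence the group determines $S$. A few more lines give the following complements. The last two are Theorems~7.3 and~1.5 of~\cite{DM}.

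\begin{thm}\label{thm:i:more}
Let $G=\Homeo(D_S)$.
\begin{enumerate}[label=(\roman*)]
\item If $h\in G$ is non-trivial, every element of $G$ is a product of $16$ conjugates of $h^{\pm1}$.\label{pt:unif}
\item Every isomorphism $G\to\Homeo(D_{S'})$ is induced by a homeomorphism $D_S\to D_{S'}$.\label{pt:spatial}
\item Every isometric action of $G$ on a metric space has bounded orbits.\label{pt:OB}
\end{enumerate}
\end{thm}

We do not revisit the results of~\cite{DM} on arbitrary dendrites or on property~(T).

\medskip
The individual devices are classical. The commutator computations go back to Anderson~\cite{Anderson} and Higman~\cite{Higman}; see~\cite{GG} for their use in proving uniform simplicity. We treat halves as Dixon--Neumann--Thomas~\cite{DNT} and Bergman~\cite{Bergman} treat moieties (infinite, co-infinite subsets) in an infinite symmetric group, and we borrow their arguments with infinite products. For related adaptations, see~\cite{Truss} and Cornulier's appendix to~\cite{CF}. The block system of a point stabiliser plays a central part in~\cite{DMW}. For $S=\{\infty\}$, Duchesne~\cite{Duchesne} proved that subgroups of countable index are open, which goes beyond our Proposition~\ref{prop:index} in that case. Our contribution is to observe that these elementary devices suffice for Theorem~\ref{thm:i:main}, by way of Theorem~\ref{thm:i:2t}.

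\subsection*{Location of the proofs}
The three assertions of Theorem~\ref{thm:i:main} are Corollary~\ref{cor:min}, Theorem~\ref{thm:simple} and Corollary~\ref{cor:noniso}. Theorem~\ref{thm:i:2t} is proved in Section~\ref{sec:noniso}. The three parts of Theorem~\ref{thm:i:more} are Theorem~\ref{thm:simple}, Corollary~\ref{cor:spatial} and Theorem~\ref{thm:OB}.

\tableofcontents

\section{Preliminaries}
Throughout, $X=D_S$ carries a compatible metric and $G=\Homeo(X)$. We write $G_x$ for the stabiliser of a point $x$ and $[f,g]=fgf\inv g\inv$ for commutators. Arcs are never reduced to a point.

\subsection{Dendrites}
The following facts hold in any dendrite with more than one point, see~\cite[\S10]{Nadler}. Two distinct points are joined by a unique arc, and a subset is connected exactly when it contains the arc between any two of its points. In particular, intersections of connected sets are connected. There are at least two ends and only countably many branch points. Any sequence of pairwise disjoint connected subsets is \emph{null}, meaning that the diameters tend to zero~\cite[V.2.6]{Whyburn}.

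A \emph{sub-dendrite} is a non-empty closed connected subset. We shall need the \emph{Helly property}: sub-dendrites which meet pairwise have a common point. For three of them, pick a point in each pairwise intersection and take the centre of these three points. The general case follows by induction and compactness.

\subsection{Homogeneity}
Here is the uniqueness theorem, in the form that we need.

\begin{thm}[{Charatonik--Dilks~\cite[Theorem~6.2]{CD}}]\label{thm:CD}
Let $Y,Y'$ be dendrites of type $S$. Given ends $p\neq q$ of $Y$ and ends $p'\neq q'$ of $Y'$, there is a homeomorphism $Y\to Y'$ with $p\mapsto p'$ and $q\mapsto q'$.
\end{thm}

Call a tuple of distinct points \emph{aligned} if they lie on an arc in the given order. The next lemma, used only for $k\leq 3$, is an easy case of~\cite[Proposition~6.1]{DM} and is proved by the same cutting and pasting.

\begin{lem}\label{lem:aligned}
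Let $(x_1,\ldots,x_k)$ and $(x'_1,\ldots,x'_k)$ be aligned tuples in $X$ such that $x_i$ and $x'_i$ have the same order for each $i$. Then some $g\in G$ maps each $x_i$ to $x'_i$.
\end{lem}

\begin{proof}
For each $i<k$, exactly one component of $X\setminus\{x_1,\ldots,x_k\}$ has boundary $\{x_i,x_{i+1}\}$. Every other component has a single boundary point $x_i$. The number of those at $x_i$ is the order of $x_i$ minus the number of its neighbours in the tuple. We can therefore match the components for the two tuples so that the boundaries correspond.

The closure of a component is a dendrite of type $S$: the points of the component keep their order, and the boundary points become ends. Theorem~\ref{thm:CD} thus gives homeomorphisms between matched closures which send $x_i$ to $x'_i$. Together they define a bijection $g$ of $X$. It is continuous on each component, and also at each $x_i$ because the image components form a finite family or a null sequence. By compactness, $g\in G$.
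\end{proof}

\begin{cor}\label{cor:orbit}
A point of $X$ with countable $G$-orbit is a branch point.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:aligned}, the regular points form one orbit and the ends form another. Any arc contains uncountably many regular points. Every point other than an end lies on one of the countably many arcs joining two branch points. These arcs have empty interior, since branch points are dense in them. By Baire's theorem, there are uncountably many ends.
\end{proof}

\subsection{Halves}
Let $r\in X$ be a regular point. The closures of the two components of $X\setminus\{r\}$ are the \emph{halves} with \emph{root}~$r$. If $A$ is one of them, we denote the other by $A^*$. They are sub-dendrites with $A\cup A^*=X$ and $A\cap A^*=\{r\}$.

We write $\Fix(A)$ and $\Stab(A)$ for the pointwise and setwise stabilisers of $A$ in $G$. The group of elements supported in $A$ is $R(A)=\Fix(A^*)$. An element preserving $A$ fixes $r$, so its restrictions to $A$ and $A^*$ can be extended separately by the identity. Thus
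\begin{equation}\label{eq:split}
\Stab(A)=\Fix(A)\times R(A).
\end{equation}
Moreover, if $A_1,A_2,\ldots$ are pairwise disjoint halves, then the unrestricted product $\prod_j R(A_j)$ is a subgroup of $G$. Indeed, given $f_j\in R(A_j)$, consider the bijection equal to $f_j$ on each $A_j$ and to the identity elsewhere. Since $(A_j)$ is null, it is the uniform limit of the maps $f_1\cdots f_j$, and hence a homeomorphism.

\begin{lem}\label{lem:small}
Every non-empty open set $U\se X$ contains infinitely many pairwise disjoint halves.
\end{lem}

\begin{proof}
Take an arc $I\se U$ and distinct branch points $b_1,b_2,\ldots$ on $I$. Let $C_j$ be a component of $X\setminus\{b_j\}$ which misses $I$. The $C_j$ are pairwise disjoint, so they form a null sequence, and all but finitely many lie in $U$. Finally, $C_j$ contains a half: take a regular point of $C_j$ as root and choose the side not containing $b_j$.
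\end{proof}

\begin{lem}\label{lem:trans}
The group $G$ is transitive on halves. For any half $B$, the group $\Fix(B)$ is transitive on the halves disjoint from $B$.
\end{lem}

\begin{proof}
An ordered pair of disjoint halves is determined by its pair of roots, since each half is the side not containing the other root. By Lemma~\ref{lem:aligned}, $G$ is transitive on such pairs. Every half occurs in such a pair by Lemma~\ref{lem:small}, which gives the first claim. For the second, take an element mapping $(A,B)$ to $(A',B)$ and replace it by the identity on $B$, using~\eqref{eq:split}.
\end{proof}

\begin{cor}\label{cor:min}
The dendrite $X$ is dendro-minimal.
\end{cor}

\begin{proof}
A closed invariant set $Y\neq X$ misses some half, hence all halves. Thus $Y$ is empty.
\end{proof}

\section{Normal subgroups from halves}
We first show that two disjoint halves suffice to generate $G$.

\begin{prop}\label{prop:gen}
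If $A$ and $B$ are disjoint halves, then $G=\Fix(A)\Fix(B)\Fix(A)\Fix(B)$.
\end{prop}

\begin{proof}
Let $g\in G$ and pick a point $x\notin B$. There is $a\in\Fix(A)$ with $agx\notin B$. Indeed, if $gx\notin B$, take $a=1$. Otherwise, use Lemma~\ref{lem:trans} to move $B$ onto a half contained in the open set $X\setminus(A\cup B)$, which is non-empty by connectedness.

The open set $X\setminus\big(B\cup (ag)\inv B\big)$ contains $x$, so it contains a half $C$. Now $A$, $C$ and $agC$ are all disjoint from $B$. Hence there are $b,b'\in\Fix(B)$ with $bA=C$ and $b'agC=A$. Then $b'agb$ preserves $A$, and by~\eqref{eq:split} it belongs to $\Fix(A)R(A)\se\Fix(A)\Fix(B)$. The statement follows.
\end{proof}

Next, we need a way to find $R(B)$ inside a given subgroup. Say that a subset $W\se G$ is \emph{full} on a half $A$ if every element of $R(A)$ agrees on $A$ with some element of $W$.

\begin{lem}\label{lem:full}
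Let $W\se G$ be full on a half $A$. There are a half $B$ and an element $t\in R(A)$ such that every element of $R(B)$ has the form $[w,t]$ with $w\in W$.
\end{lem}

\begin{proof}
Choose a half $C$ disjoint from $A^*$, and two disjoint halves $B,C'\se C$. By Lemma~\ref{lem:trans}, there is $t\in R(A)$ with $tC=C'$. For $j\geq1$ we have $t^jB\se C'$. Therefore the halves $t^jB$ with $j\geq0$ are pairwise disjoint. Given $g\in R(B)$, we can thus form
$$f=\prod_{j\geq0}t^jgt^{-j}\ \in\ R(A),$$
and then $[f,t]=g$. Let $w\in W$ agree with $f$ on $A$. The element $f\inv w\in\Fix(A)$ commutes with $t$, so $[w,t]=[f,t]=g$.
\end{proof}

\begin{lem}\label{lem:four}
Suppose that $h\in G$ moves some point of a half $A$. Then there is a half $B$ such that every element of $R(B)$ is a product of four conjugates of $h^{\pm1}$ by elements of $R(A)$.
\end{lem}

\begin{proof}
The element $h$ moves an interior point of $A$. By Lemma~\ref{lem:small}, we may shrink $A$ and assume that $hA\cap A=\varnothing$. For $f\in R(A)$, the element $hf\inv h\inv$ is supported in $hA$, so $[f,h]$ agrees with $f$ on $A$. The set of these commutators is therefore full on $A$. Lemma~\ref{lem:full} expresses every element of some $R(B)$ as $[[f,h],t]$ with $f,t\in R(A)$, which is a product of the required form.
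\end{proof}

\begin{thm}\label{thm:simple}
If $h\in G$ is non-trivial, every element of $G$ is a product of $16$ conjugates of $h^{\pm1}$. In particular, $G$ is simple.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:four} to a half containing a point moved by $h$. By Lemma~\ref{lem:trans}, the pointwise stabiliser of any half is conjugate to the resulting group $R(B)$. We conclude by Proposition~\ref{prop:gen}.
\end{proof}

\section{Non-isomorphic homeomorphism groups}\label{sec:noniso}
Our aim is now to recover $S$ from the actions of $G$ on countable sets. The first step is to feed subgroups of countable index into Lemma~\ref{lem:four}.

\begin{prop}\label{prop:index}
Every subgroup $H<G$ of countable index contains the pointwise stabiliser of a half.
\end{prop}

\begin{proof}
Choose pairwise disjoint halves $A_1,A_2,\ldots$ and let $P=\prod_jR(A_j)$. Let $H_j$ be the projection of $H\cap P$ to $R(A_j)$. The group $\prod_jH_j$ contains $H\cap P$, so it has countable index in $P$. This is impossible if every $H_j$ is a proper subgroup. Hence $H\cap P$ projects onto $R(A)$ for some $A=A_j$. Since $H\cap P$ normalises $H\cap R(A)$, it follows that $R(A)$ does too.

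The group $R(A)$ is uncountable, as it contains an infinite product of non-trivial groups by Lemmas~\ref{lem:small} and~\ref{lem:trans}. Thus $H\cap R(A)$ contains some $h\neq1$, together with all its $R(A)$-conjugates. By Lemma~\ref{lem:four}, $H$ contains $R(B)=\Fix(B^*)$ for some half $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:i:2t}]
For $n\in S$, the set $\Br_n(X)$ is countably infinite, and $G$ is doubly transitive on it by Lemma~\ref{lem:aligned}. In particular, the stabiliser of a branch point is a maximal subgroup of $G$.

Conversely, let $H$ be a point stabiliser for a doubly transitive action on a countably infinite set. We must show that $H=G_x$ for some branch point $x$. By Proposition~\ref{prop:index}, $H$ contains $\Fix(A)$ for some half $A$, and hence contains $\Fix(hA)$ for all $h\in H$. Since $H\neq G$, Proposition~\ref{prop:gen} shows that the halves $hA$ meet pairwise. By the Helly property,
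$$Y=\bigcap_{h\in H}hA$$
is an $H$-invariant sub-dendrite. It contains a branch point $x$. This is clear if $Y$ contains an arc. Otherwise $Y$ is a single point, whose $G$-orbit is countable, and Corollary~\ref{cor:orbit} applies.

Choose $g\in G$ with $gA\cap A=\varnothing$. Then $gY\cap Y=\varnothing$, so $g\notin H$, and double transitivity gives $G=H\cup HgH$. Every element of $HgH$ moves $Y$ off itself, so none of them fixes $x$. Thus $G_x\se H$, and equality holds because $G_x$ is maximal.
\end{proof}

It remains to read $n$ from the action on $\Br_n(X)$.

\begin{defn}
Let a group act doubly transitively on a set $\Omega$, and let $\omega\in\Omega$. Consider the equivalence relations on $\Omega\setminus\{\omega\}$ which are invariant under the stabiliser of $\omega$ and have at least two classes. If one of them contains all the others, we call its number of classes the \emph{valency} of the action. This does not depend on $\omega$.
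\end{defn}

\begin{lem}\label{lem:valency}
For $n\in S$, the action of $G$ on $\Br_n(X)$ has valency $n$. At a point $x\in\Br_n(X)$, the relevant equivalence relation is that of lying in the same component of $X\setminus\{x\}$.
\end{lem}

\begin{proof}
This relation is $G_x$-invariant. It has $n$ classes, since every component meets $\Br_n(X)$. Suppose that another $G_x$-invariant equivalence relation is not contained in it, and thus relates two points $y,z$ in different components. The triple $(y,x,z)$ is aligned, so by Lemma~\ref{lem:aligned} any two points of $\Br_n(X)$ in different components are related. Two points in the same component are then both related to a point in another one. Hence there is only one class.
\end{proof}

Theorem~\ref{thm:i:2t} and Lemma~\ref{lem:valency} now complete the proof of Theorem~\ref{thm:i:main}:

\begin{cor}\label{cor:noniso}
The set $S$ is the set of valencies of the doubly transitive actions of $\Homeo(D_S)$ on countably infinite sets. In particular, it depends only on the abstract group $\Homeo(D_S)$.\qed
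\end{cor}

We can also recover the space itself. The passage from branch points to the whole dendrite follows the idea of~\cite[\S2.E]{DM}.

\begin{cor}\label{cor:spatial}
For every isomorphism $\Phi\colon\Homeo(D_S)\to\Homeo(D_{S'})$ there is a homeomorphism $\varphi\colon D_S\to D_{S'}$ such that $\Phi(g)=\varphi g\varphi\inv$ for all $g$.
\end{cor}

\begin{proof}
Fix $n\in S$. By Theorem~\ref{thm:i:2t} and Lemma~\ref{lem:valency}, there is a $\Phi$-equivariant bijection $\varphi\colon\Br_n(D_S)\to\Br_n(D_{S'})$, and both $\varphi$ and $\varphi\inv$ preserve the relation ``$x$ separates $y$ from $z$''.

For a finite set $F\se\Br_n(D_S)$, let $U_F$ be the set of pairs of points of $D_S$ separated by at most one point of $F$. This is a neighbourhood of the diagonal, because every point has a connected neighbourhood containing at most one point of $F$. Conversely, let $U$ be an open neighbourhood of the diagonal. Each pair outside $U$ is separated by two points of $\Br_n(D_S)$, and so are all nearby pairs, by the same two points. By compactness, $U$ contains some $U_F$.

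The sets $U_F$ thus form a basis of the uniform structure of $D_S$, and likewise for $D_{S'}$. It follows that $\varphi$ and $\varphi\inv$ are uniformly continuous. Their domains are dense, so $\varphi$ extends to an equivariant homeomorphism.
\end{proof}

\section{Bounded orbits}
The last complement combines Lemma~\ref{lem:full} with the diagonal argument used in~\cite{Bergman}.

\begin{thm}\label{thm:OB}
Every isometric action of $G$ on a metric space has bounded orbits.
\end{thm}

\begin{proof}
Fix a point $o$ of the metric space and set $\ell(g)=d(go,o)$. The function $\ell$ is subadditive and satisfies $\ell(g\inv)=\ell(g)$. Let $W_j=\{g\in G:\ell(g)\leq j\}$ and choose pairwise disjoint halves $A_1,A_2,\ldots$

For some $j$, the set $W_j$ is full on $A_j$. Otherwise, choose for each $j$ some $f_j\in R(A_j)$ which agrees on $A_j$ with no element of $W_j$. Then $\prod_jf_j$ is an element of $G$ lying in no $W_j$, which is absurd.

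Lemma~\ref{lem:full} now gives a half $B$ and $t\in G$ such that $\ell\leq 2j+2\ell(t)$ on $R(B)$. Hence $\ell$ is bounded on each conjugate of $R(B)$, that is, on the pointwise stabiliser of each half. By Proposition~\ref{prop:gen}, it is bounded on $G$.
\end{proof}

\end{document}
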